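\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\CN}{\mathsf{CN}}
\newcommand{\bB}{\mathbf B}
\newcommand{\op}{\mathrm{op}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bo}{\mathbin{\bar\otimes}}
\newcommand{\Inw}{I_{\mathrm{nw}}}
\newcommand{\Ine}{I_{\mathrm{ne}}}
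\newcommand{\Isw}{I_{\mathrm{sw}}}
\newcommand{\Ise}{I_{\mathrm{se}}}

\title{Dualizability of conformal nets via conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartels, Douglas, and Henriques that a
conformal net is fully dualizable exactly when it has finite index, together
with the corresponding statements for defects and sectors. The adjunction for a
defect comes from a single conditional expectation. The proof needs no direct
integrals, no classification of sectors, and no decomposition of the annular
sector.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Hilbert space has a categorical dual exactly when it is finite-dimensional.
One level higher, a bimodule between factors has an adjoint exactly when the
associated subfactor has finite index, that is, admits a conditional expectation
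obeying the Pimsner--Popa inequality \cite{PP86,BDH14}. One level higher again is
the symmetric monoidal $3$-category $\CN$ of conformal nets, defects, sectors,
and intertwiners, built by Bartels, Douglas, and Henriques
\cite{BDH15,BDH19,BDH18}. They proved in \cite{BDH22} that the pattern persists:
full dualizability of a conformal net is equivalent to finite index. We give a
shorter proof, which deduces their theorem quite directly from the statement
about bimodules.

\subsection*{Duals and adjoints}
Morphisms are composed from left to right. Let $D\colon\cA\to\cB$ and
$E\colon\cB\to\cA$ be $1$-morphisms in a $2$-category. A pair of $2$-morphisms
$s\colon 1_\cB\Rightarrow E\circledast D$ and
$r\colon D\circledast E\Rightarrow 1_\cA$ gives two \emph{zigzags}
\begin{equation}\label{eq:zigzags}
D\circledast 1_\cB\Rightarrow D\circledast E\circledast D\Rightarrow 1_\cA\circledast D,
\qquad
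1_\cB\circledast E\Rightarrow E\circledast D\circledast E\Rightarrow E\circledast 1_\cA .
\end{equation}
If both are identities, up to the unit constraints, then $D$ and $E$ are
\emph{adjoint}, with unit $s$ and counit $r$. For $1$-morphisms in a
$3$-category we apply this to isomorphism classes of $2$-morphisms. Adjoints of
$2$-morphisms and duals of objects are defined in the same way, using vertical
composition and the tensor product. An object or morphism is \emph{fully
dualizable} if it has duals or adjoints on both sides, and the same is true,
recursively, of those adjoints and of all the units and counits that are $1$- or
$2$-morphisms. A symmetric monoidal $3$-category \emph{has all duals} if all its
objects have duals and all its $1$- and $2$-morphisms have left and right
adjoints. In that case all of them are fully dualizable.

The objects of $\CN$ have finite index by construction. However, every net $\cA$
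has a dual $\cA^\op$, with explicit evaluation and coevaluation defects $\ev$ and
$\coev$ (Proposition~\ref{prop:nets}). As in \cite{BDH22}, an arbitrary net is
called fully dualizable if these two defects have adjoints on both sides whose
unit and counit sectors are dualizable. This is meaningful because the composite
of such a defect with its adjoint is either a tensor product or a single von
Neumann algebra.

\subsection*{Finiteness conditions}
Our standard circle is $S^1=\partial[0,1]^2$. Its left half is white, its right
half is black, and its upper and lower halves are $S^1_\top$ and $S^1_\bot$. We
number its edges as follows, drawing black intervals thick:
\[
\begin{tikzpicture}[scale=.9,baseline=(current bounding box.center)]
\draw (.5,1)--(0,1)--(0,0)--(.5,0);
\draw[ultra thick] (.5,1)--(1,1)--(1,0)--(.5,0);
\node at (.5,1.28) {$I_1$}; \node at (-.3,.5) {$I_2$};
\node at (.5,-.28) {$I_3$}; \node at (1.33,.5) {$I_4$};
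\end{tikzpicture}
\]
Complements in a circle are always taken to be closed, and $X'$ denotes the
complement of $X$. A von Neumann algebra is \emph{semisimple} if its center is
finite-dimensional. As in \cite{BDH22}, all nets and defects are assumed to be
semisimple, that is, finite direct sums of irreducible ones.

\begin{definition}[\cite{BDH22}]
A net $\cA$ is \emph{finite} if its vacuum sector is a dualizable bimodule
between $\cA(I_1)\bo\cA(I_3)$ and $(\cA(I_2)\bo\cA(I_4))^\op$. A defect $D$
between finite nets is \emph{finite} if $D(I_1)\bo D(I_3)$ acts normally on its
vacuum sector $H_0(D)$. A $D$-$E$-sector is \emph{finite} if its underlying
$D(S^1_\top)$-$E(S^1_\bot)^\op$-bimodule is dualizable.
\end{definition}

By Haag duality and the characterization (A4) of dualizable bimodules, a net
$\cA$ is finite if and only if the inclusion
\begin{equation}\label{eq:mu}
\cA(K_1)\vee\cA(K_3)\;\subset\;\cA(K)\cap\cA(K_2)'
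\end{equation}
has finite index, where $K$ is an interval cut into consecutive pieces
$K_1,K_2,K_3$. Likewise, a defect $D$ is finite if and only if the inclusion
$D(I)\subset D(K)$ is split, where $I$ is a genuinely bicolored interval in the
interior of a bicolored interval $K$. The choices of intervals are immaterial,
since any two are diffeomorphic.

\subsection*{Results and method}
We prove the two dualizability theorems of \cite{BDH22} in full.

\begin{introthm}\label{thm:A}
Finite conformal nets, finite defects, finite sectors, and intertwiners form a
symmetric monoidal sub-$3$-category of $\CN$, and this subcategory has all duals.
\end{introthm}

\begin{introthm}\label{thm:B}
Every fully dualizable conformal net, defect, or sector is finite.
\end{introthm}

\noindent
The first is assembled at the end of Section~\ref{sec:if}. The second consists of
Propositions~\ref{prop:sectors}, \ref{prop:defects-converse},
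and~\ref{prop:nets-converse}.

The candidates for the duals, units, and counits are those of \cite{BDH22}. In
particular, the adjoint of a defect $D$ is the color-reversed defect $D^\dagger$,
and the counit is a vacuum sector of $D$. The main difficulty is that the
algebras of $D\circledast D^\dagger$ are defined on a different Hilbert space,
and one has to show that they act normally on the vacuum. In
\cite[\S1 and App.~A]{BDH22} this is done by disintegrating arbitrary sectors,
proving that the irreducible ones are finite and finite in number, establishing a
Peter--Weyl decomposition of the annular sector, and filling in the annulus. We
replace all of this by the fact that a conditional expectation $M\to N$ embeds
$L^2N$ in $L^2M$. We neither use nor reprove the Peter--Weyl theorem.

Two other steps also become shorter. The interchange lemmas and the variant
vertical composition of \cite[\S2.2 and App.~B]{BDH22} give way to one formula
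for the zigzag (Lemma~\ref{lem:zigzag}), whose invertibility follows from Haag
duality. For the converse, we find the inclusion \eqref{eq:mu} inside the finite
index inclusion given by the counit of $\ev$. This avoids the saddle cancellation
argument of \cite[\S2.4]{BDH22}.

Several ingredients have earlier sources. Restricting the two-interval
expectation to relative commutants, and composing it with a slice map, are
devices of Kawahigashi, Longo, and M\"uger \cite[Prop.~5, Lem.~13]{KLM01}. The
cases of Proposition~\ref{prop:holes} that we use, and
Corollary~\ref{cor:semisimple}, are in \cite[Ch.~3]{BDH19}; we prove them afresh.
The closest relative of Proposition~\ref{prop:compare} is the lemma in
\cite[\S1.1]{BDH22} that the annular sector contains a product of two vacua,
which goes back to \cite[Thm.~9]{KLM01}. Propositions~\ref{prop:sectors}
and~\ref{prop:nets}, and the idea behind
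Proposition~\ref{prop:defects-converse}, follow \cite{BDH22}.

No result of \cite{BDH22} is used. We quote only general facts about von Neumann
algebras, basic properties of nets and defects, and the construction of $\CN$
itself. They are stated in the appendices as (A1)--(A5) and (B1)--(B6), along
with the definitions.

\subsection*{Field theories}
If the cobordism hypothesis \cite{BD95,Lur09} applies to $\CN$, then by
Theorem~\ref{thm:A} each finite net is the value on a point of a local framed
$3$-dimensional topological field theory. That assumption is discussed in
\cite{BDH22}. Our theorems do not depend on it.

\section{Conditional expectations on the vacuum sector of a defect}

In this section we construct the counit for a finite defect. All nets in the
section are finite.

Fix a sector $H$ on a bicolored circle $S$. If $X$ is $S$ or a finite union of
subintervals, let $\cO(X)\subset\bB(H)$ be the von Neumann algebra generated by
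the actions of the intervals contained in $X$. Strong additivity gives
$\cO(X\cup Y)=\cO(X)\vee\cO(Y)$, and locality gives $\cO(X)\subset\cO(X')'$.

\subsection{Removing an interval}
The inclusion \eqref{eq:mu} measures the effect of removing an interval from a
larger interval of the same color. Its finiteness persists when the larger
interval is replaced by any region, with or without defect points.

\begin{lemma}\label{lem:hole}
Suppose that $\cO(X)$ is semisimple, and let $J$ be a white or black interval in
the interior of $X$. Then $\cO(X\setminus J)$ is semisimple and has finite index
in $\cO(X)\cap\cO(J)'$.
\end{lemma}

\begin{proof}
Say that $J$ is black, with net $\cB$. Choose a black interval
$K=K_1\cup J\cup K_3\subset X$ containing $J$ in its interior. The inclusion
$\cO(K_1\cup K_3)\subset\cO(K)\cap\cO(J)'$ is the inclusion \eqref{eq:mu} for the
sum of those irreducible summands of $\cB$ that act nontrivially on $H$. So it is
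a finite index inclusion of semisimple algebras. By Lemma~\ref{lem:index}(e), the
inclusion of commutants
\[
\cO(K)'\vee\cO(J)\;\subset\;\cO(K_1\cup K_3)'
\]
has finite index. The algebra $C:=\cO(X\setminus K)$ lies in $\cO(K)'$, so by
Lemma~\ref{lem:index}(c) we may intersect both sides with $C'$.

On the right we get $\cO(X\setminus J)'$. On the left, the inclusion
$\cB(J)\subset\cB(K)$ is split, so $\cO(K)'\vee\cO(J)$ is a quotient of
$\cO(K)'\bo\cB(J)$. By (A5), the commutant of $C$ in it is the image of
\[
\big(C'\cap\cO(K)'\big)\bo\cB(J)=\cO(X)'\bo\cB(J).
\]
Thus $\cO(X)'\vee\cO(J)$ is semisimple and has finite index in
$\cO(X\setminus J)'$. Take commutants once more.
\end{proof}

\begin{proposition}\label{prop:holes}
Let $H=H_0(S,D)$ be the vacuum sector of a defect, and let $X$ be the complement
in $S$ of finitely many disjoint white or black intervals. Then $\cO(X)$ is
semisimple and has finite index in $\cO(X')'$.
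\end{proposition}

\begin{proof}
We induct on the number of intervals. Let $z_1,\dots,z_n$ be the minimal central
projections of $D$. By (B1) we have $\cO(S)=\bigoplus_k\bB(z_kH)$, and the
expectation $x\mapsto\sum_kz_kxz_k$ from $\bB(H)$ onto this algebra is at least
$x/n$ for $x\ge0$. This settles the case $X=S$. If the claim holds for $X$ and we
remove a further interval $J$, then
\[
\cO(X\setminus J)\;\subset\;\cO(X)\cap\cO(J)'\;\subset\;\cO(X')'\cap\cO(J)'
=\cO(X'\cup J)'.
\]
The first inclusion has finite index by Lemma~\ref{lem:hole}, and the second by
the inductive hypothesis and Lemma~\ref{lem:index}(c).
\end{proof}

\begin{corollary}\label{cor:semisimple}
The composite $D\circledast_\cB E$ of two semisimple defects is semisimple.
\end{corollary}

\begin{proof}
By (B6), $H_0(D\circledast_\cB E)\cong H_0(D)\boxtimes_{\cB(J)}H_0(E)$, where $J$
is the common edge of the two squares. Let $P$ and $Q$ be the algebras $\cO(J')$
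on the two factors. By Proposition~\ref{prop:holes} and (A4), both factors are
dualizable bimodules, so their fusion is a dualizable $P$-$Q^\op$-bimodule. Its
endomorphism algebra is finite-dimensional by (A4) and Lemma~\ref{lem:index}(d),
and it contains the center of $(D\circledast_\cB E)(S^1_\top)$.
\end{proof}

\subsection{An embedding of bimodules}
We write $H\prec K$ if $H$ embeds isometrically in $K\otimes\ell^2$,
equivariantly for the specified actions. In that case, the von Neumann algebra
that those actions generate on $K$ acts normally on $H$.

\begin{proposition}\label{prop:compare}
Let ${}_\cA D_\cB$ be a finite defect, let $S=I_1\cup\dots\cup I_4$ be a
bicolored circle cut up like the standard one, and let $H=H_0(S,D)$. Let
$U\subset I_1$ be a genuinely bicolored interval obtained by shortening the white
end of $I_1$. Then, as $D(U)$-$D(U)$-bimodules,
\[
L^2D(I_1)\;\prec\;H\boxtimes_{\cB(I_4)}\bar H .
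\]
\end{proposition}

\begin{proof}
Put $Q:=\cO(I_2\cup I_4)'$. Proposition~\ref{prop:holes} gives a faithful normal
conditional expectation $Q\to\cO(I_1\cup I_3)$. Since $D$ is finite,
\[
\cO(I_1\cup I_3)\cong\textstyle\bigoplus_k z_kD(I_1)\bo z_kD(I_3),
\]
where the $z_k$ are as above. Applying a faithful normal state to each
$z_kD(I_3)$, we obtain a faithful normal conditional expectation $Q\to D(I_1)$.
By (A3) and (A2), there is therefore an embedding of $D(I_1)$-bimodules
\begin{equation}\label{eq:embed}
L^2D(I_1)\;\subset\;L^2Q\;\cong\;H\boxtimes_{\cB(I_4)\bo\cA(I_2)}\bar H .
\end{equation}

It remains to undo the fusion along $I_2$. The intervals $U\cup I_4$ and $I_2$
are disjoint, so $D(U\cup I_4)\bo\cA(I_2)$ acts on $H$ by (B2). The external
tensor product $H\otimes L^2\cA(I_2)$ is a faithful module for the same algebra,
so $H\prec H\otimes L^2\cA(I_2)$ by (A1). Fusing this embedding with its
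conjugate gives
\[
H\boxtimes_{\cB(I_4)\bo\cA(I_2)}\bar H\;\prec\;
\big(H\boxtimes_{\cB(I_4)}\bar H\big)\otimes L^2\cA(I_2)
\]
as $D(U)$-bimodules. The last factor is only a multiplicity space, so this and
\eqref{eq:embed} prove the claim.
\end{proof}

\subsection{Bending a defect}
Let $I^\rev$ be the bicolored interval $I$ with its colors exchanged and its
local coordinate negated. For a defect ${}_\cA D_\cB$, the formula
$D^\dagger(I):=D(I^\rev)$ defines a $\cB$-$\cA$-defect, which is finite if $D$
is.

Let $\tilde S$ be the circle obtained from $S^1$ by inserting a segment of length
one at the upper defect point. Color that segment black and everything else
white:
\[
\tilde S\;=\;
\begin{tikzpicture}[scale=.8,baseline=(current bounding box.center)]
\draw (.5,1)--(0,1)--(.5,0)--(1.5,0)--(2,1)--(1.5,1);
\draw[ultra thick] (.5,1)--(1.5,1);
\draw[dotted] (1,-.2)--(1,1.25);
\end{tikzpicture}
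\qquad\qquad r_D:=H_0(\tilde S,D).
\]
If $I\subset S^1$ avoids the upper defect point, then it is a white interval of
$\tilde S$, and $\cA(I)$ acts on $r_D$. If $I$ contains the upper defect point,
then its preimage in $\tilde S$ is the union of $I^+$ and $({}^+I)^\rev$, in the
notation of (B6). So $D(I^+)$ and $D^\dagger({}^+I)$ act on $r_D$.

\begin{proposition}\label{prop:counit}
If $D$ is finite, these actions make $r_D$ a finite
$(D\circledast_\cB D^\dagger)$-$1_\cA$-sector.
\end{proposition}

\begin{proof}
We must extend the actions of $D(I^+)$ and $D^\dagger({}^+I)$ to a normal action
of $(D\circledast_\cB D^\dagger)(I)$. Compatibility and locality can then be
checked on generators, where they hold because $r_D$ is a sector on $\tilde S$.

After enlarging $I$, we may assume that it is invariant under the left-right
reflection. That reflection identifies $D^\dagger({}^{++}I)$ with
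$D(I^{++})^\op$, and $D^\dagger({}^+I)$ with $D(I^+)^\op$. Let $W$ be the left
half of $\tilde S$. Using the reflection to build the vacuum sector, we have
$r_D=L^2D(W)$, and the two actions in question are the left and right actions of
$D(I^+)$. Note that $I^+$ is obtained from $W$ by shortening its white end.

Choose a bicolored circle $S=I_1\cup\dots\cup I_4$ with $I_1=W$ and
$I^+\cup I_4=I^{++}$, and put $H=H_0(S,D)$. Then $H$ is a faithful
$D(I^{++})$-module and $\bar H$ is a faithful $D^\dagger({}^{++}I)$-module. By
definition, $(D\circledast_\cB D^\dagger)(I)$ is therefore the algebra generated
by the left and right actions of $D(I^+)$ on $H\boxtimes_{\cB(I_4)}\bar H$. It
acts normally on $L^2D(W)$ by Proposition~\ref{prop:compare}.

The image of $(D\circledast_\cB D^\dagger)(S^1_\top)$ in $\bB(r_D)$ is $\cO(X)$,
where $X$ is the complement in $\tilde S$ of the white interval $S^1_\bot$. So
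$r_D$ is finite by Proposition~\ref{prop:holes}, Corollary~\ref{cor:semisimple},
and (A4).
\end{proof}

\section{The equivalence of finiteness and dualizability}

\subsection{Conjugate sectors}
Let $j$ be the reflection of $S^1$ that exchanges $S^1_\top$ and $S^1_\bot$. If
$H$ is a $D$-$E$-sector, then the conjugate Hilbert space $\bar H$ is an
$E$-$D$-sector via $a\cdot\bar\xi:=\overline{j_*(a^*)\xi}$. Conjugation reverses
vertical composition and preserves horizontal fusion, vacuum sectors, and
finiteness. In particular, conjugating the unit and counit turns a left adjoint
of a defect into a right adjoint, and conversely.

\begin{lemma}\label{lem:forget}
A map of the underlying bimodules of two $D$-$E$-sectors is an intertwiner of
sectors. A sector is invertible if and only if its underlying bimodule is.
\end{lemma}

\begin{proof}
By strong additivity, the algebra of any interval is generated by algebras of
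subintervals of $S^1_\top$ and $S^1_\bot$. This gives the first claim. Passing to
underlying bimodules preserves identities and vertical composition, and the
inverse of an invertible bimodule is its conjugate, which underlies the conjugate
sector. So the second claim follows from the first.
\end{proof}

\subsection{A formula for the zigzag}\label{sec:zigzag}
The following standard observation (compare \cite[\S2.1]{RV22}) frees us from
identifying the unit constraints of $\CN$.

\begin{lemma}\label{lem:invertible}
If both zigzags \eqref{eq:zigzags} are invertible, then $r$ is the counit of an
adjunction whose unit is the composite of $s$ with an invertible $2$-morphism.
\end{lemma}

\begin{proof}
Pasting with $s$ and with $r$ gives natural maps
$\Hom(D\circledast X,Y)\rightleftarrows\Hom(X,E\circledast Y)$. Their two
composites are given by composition with whiskered zigzags, and so are bijective.
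Hence the map defined by $r$ is bijective, which says that $r$ is a counit. The
unit is the preimage of the identity of $D$, namely $s$ followed by the whiskered
inverse of the first zigzag.
\end{proof}

Let ${}_\cA D_\cB$ and ${}_\cB E_\cA$ be defects between finite nets. Let $r$ be
any $(D\circledast E)$-$1_\cA$-sector and $s$ any
$1_\cB$-$(E\circledast D)$-sector. To tell apart the two copies of $D$ in
$D\circledast E\circledast D$, we write $F$ for the second. We name the four
corners of $S^1$:
\[
\Inw=S^1_\top\setminus I_4,\qquad \Ine=S^1_\top\setminus I_2,\qquad
\Isw=S^1_\bot\setminus I_4,\qquad \Ise=S^1_\bot\setminus I_2 .
\]
The first zigzag is $Z=Z_\top\boxtimes_TZ_\bot$, where
\begin{gather*}
Z_\top=H_0(D)\boxtimes_\cB s,\qquad Z_\bot=r\boxtimes_\cA H_0(F),\\
T=(D\circledast E\circledast F)(S^1_\top)=D(\Inw)\vee E(I_1)\vee F(\Ine).
\end{gather*}
It is a $(D\circledast1_\cB)$-$(1_\cA\circledast D)$-sector. By (B4) and strong
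additivity, the value of $D\circledast1_\cB$ on a genuinely bicolored interval is
the value of $D$ on that interval with a black unit segment inserted. The same
holds for $1_\cA\circledast D$ with a white segment. So, by (B5), $Z$ is a
$D$-$D$-sector on the bicolored circle $R=\partial([0,2]\times[0,1])$, whose four
quarters act as shown:
\[
R\;=\;
\begin{tikzpicture}[scale=1.1,baseline=(current bounding box.center)]
\draw (.5,1)--(0,1)--(0,0)--(1.5,0);
\draw[ultra thick] (.5,1)--(2,1)--(2,0)--(1.5,0);
\draw[dotted] (1,-.15)--(1,1.15) (-.15,.5)--(2.15,.5);
\node[left] at (0,.95) {$D(\Inw)$}; \node[right] at (2,.95) {$\cB(\Ine)$};
\node[left] at (0,.05) {$\cA(\Isw)$}; \node[right] at (2,.05) {$F(\Ise)$};
\end{tikzpicture}
\]
Lemma~\ref{lem:forget} tests invertibility on the upper and lower halves of $R$,
and by (B3) we may slide the two endpoints of those halves. Therefore:
\begin{equation}\label{eq:test}
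\parbox{.85\textwidth}{$Z$ is invertible if and only if for one, equivalently
for every, genuinely bicolored interval $I\subset R$, the algebras $D(I)$ and
$D(I')$ act faithfully on $Z$ and are each other's commutants.}
\end{equation}

Put $N_+=E(I_1\cup I_4)$ and $N_-=E(I_2\cup I_3)^\op$. By Haag duality, $H_0(E)$
is an invertible $N_+$-$N_-$-bimodule. Moreover, $r$ is a left $N_+$-module,
because $N_+\subset(D\circledast E)(\Isw')$, and $s$ is a right $N_-$-module,
because $N_-^\op\subset(E\circledast F)(\Ine')$.

\begin{lemma}\label{lem:zigzag}
There is a unitary isomorphism
\[
Z\;\cong\;s\boxtimes_{N_-}\overline{H_0(E)}\boxtimes_{N_+}r
\]
under which $D(\Inw)$ and $\cA(\Isw)$ act through $r$, while $\cB(\Ine)$ and
$F(\Ise)$ act through $s$.
\end{lemma}

\begin{proof}
Let $V=H_0(E)\boxtimes_\cA H_0(F)$. By (B6), $V\cong H_0(E\circledast F)$ and
$H_0(D)\boxtimes_\cB V\cong L^2T$. By Haag duality, $V$ is an invertible
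$M_+$-$M_-$-bimodule, where
\[
M_+=(E\circledast F)(\Ine)=E(I_1)\vee F(\Ine),\qquad
M_-^\op=(E\circledast F)(\Ine')=N_-^\op\vee F(\Ise).
\]
Set $s'=s\boxtimes_{M_-}\bar V$ and $r'=\overline{H_0(E)}\boxtimes_{N_+}r$. Then
$s\cong s'\boxtimes_{M_+}V$ as $\cB(\Ine)$-$M_-$-bimodules. Likewise
$r\cong H_0(E)\boxtimes_{N_-}r'$, equivariantly for $N_+$, $D(\Inw)$, and
$\cA(\Isw)$.

The horizontal fusion in $Z_\top$ is along $\cB(I_2)\subset M_-^\op$, which
commutes with $M_+$. The one in $Z_\bot$ is along $\cA(I_4)\subset N_+$, which
commutes with $N_-$. Changing the order of fusion by (A2), we get
\begin{align}
Z_\top&\cong s'\boxtimes_{M_+}\big(H_0(D)\boxtimes_\cB V\big)
 \cong s'\boxtimes_{M_+}L^2T,\label{eq:top}\\
Z_\bot&\cong\big(H_0(E)\boxtimes_\cA H_0(F)\big)\boxtimes_{N_-}r'
 =V\boxtimes_{N_-}r'.\label{eq:bottom}
\end{align}
The isomorphism \eqref{eq:top} is right $T$-linear, since by naturality it
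intertwines the generators $D(\Isw)$ and $(E\circledast F)(\Ise)$ of that action.
Similarly, \eqref{eq:bottom} is left $M_+$-linear, since it intertwines $E(I_1)$
and $F(\Ine)$. Hence
\[
Z\;\cong\;s'\boxtimes_{M_+}Z_\bot
\;\cong\;s'\boxtimes_{M_+}V\boxtimes_{N_-}r'
\;\cong\;s\boxtimes_{N_-}r'.
\]
Throughout, $\cB(\Ine)$ acts through $s$ or $s'$, and $\cA(\Isw)$ through $r$ or
$r'$. The algebra $D(\Inw)$ acts on $L^2T$ by left multiplication, hence on
$Z_\bot$ as a subalgebra of $T$, hence through $r$. The algebra $F(\Ise)$ acts on
$V$ as a subalgebra of $M_-^\op$, hence through $s$.
\end{proof}

\subsection{Finite implies dualizable}\label{sec:if}

\subsubsection*{Sectors}

\begin{proposition}\label{prop:sectors}
A sector $H$ has an adjoint if and only if it is finite. In that case the finite
sector $\bar H$ is both its left and its right adjoint.
\end{proposition}

\begin{proof}
An adjunction of sectors restricts to an adjunction of the underlying bimodules.
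Conversely, if the underlying bimodule of $H$ is dualizable, then by (A4) its
two-sided adjoint is that of $\bar H$. The units and counits are intertwiners of
sectors by Lemma~\ref{lem:forget}.
\end{proof}

\subsubsection*{Defects}

\begin{proposition}\label{prop:defects}
If ${}_\cA D_\cB$ is a finite defect between finite nets, then $D^\dagger$ is
both a left and a right adjoint of $D$, with finite units and counits.
\end{proposition}

\begin{proof}
Take $E=D^\dagger$, $r=r_D$, and $s=\overline{r_{D^\dagger}}$. These sectors are
finite by Proposition~\ref{prop:counit}.

On $r=H_0(\tilde S,D)$, the algebra $N_+$ is the algebra of a genuinely bicolored
interval of $\tilde S$. The complementary interval is $\Inw\cup\Isw$, colored
like the left half $R_\vdash$ of $R$. So $r$ is an invertible
$N_+$-$D(R_\vdash)^\op$-bimodule, by Haag duality. In the same way, $s$ is an
invertible $D(R_\dashv)$-$N_-$-bimodule, where $R_\dashv=\Ine\cup\Ise$ is the
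right half of $R$.

The isomorphism of Lemma~\ref{lem:zigzag} intertwines generators of
$D(R_\dashv)$ and of $D(R_\vdash)$. It therefore exhibits $Z$, as a
$D(R_\dashv)$-$D(R_\vdash)^\op$-bimodule, as a fusion of three invertible
bimodules. By \eqref{eq:test}, the first zigzag is invertible.

The conjugate of the second zigzag is the first zigzag for $D^\dagger$, so it is
invertible too. Lemma~\ref{lem:invertible} now gives an adjunction. Its unit
differs from $s$ by an invertible sector, and so is finite. Conjugation gives the
adjunction on the other side.
\end{proof}

\subsubsection*{Nets}
Let $\cA$ be any net, and let $\cA^\op(I):=\cA(\bar I)$. For a bicolored interval
$I$, put
\[
\ev(I):=\cA(I_\circ\cup\bar I_\circ),\qquad
\coev(I):=\cA(\bar I_\bullet\cup I_\bullet).
\]
Here the two copies are joined at the defect point if there is one, a disjoint
union is sent to the spatial tensor product, and the empty set is sent to $\CC$.
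The split property of $\cA$ supplies the maps from one-colored intervals to
genuinely bicolored ones. Isotony, locality, and strong additivity are inherited
from $\cA$. The vacuum axiom holds for $\ev$ because $L^2\ev(S^1_\top)$ is the
vacuum sector of $\cA$ on the double of the white arc of $S^1$, and similarly for
$\coev$. So $\ev$ is a defect from $\cA\otimes\cA^\op$ to the trivial net, and
$\coev$ is a defect from the trivial net to $\cA^\op\otimes\cA$.

\begin{proposition}\label{prop:nets}
The defects $\ev$ and $\coev$ exhibit $\cA^\op$ as a dual of $\cA$. If $\cA$ is
finite, then so are $\cA^\op$, $\ev$, and $\coev$.
\end{proposition}

\begin{proof}
Let $G=(1_\cA\otimes\coev)\circledast(\ev\otimes1_\cA)$, and let $I$ be genuinely
bicolored. The two algebras being fused to form $G(I)$ are
$\cA(L_1)\bo\cA(L_3)$ and $\cA(L_2)\bo\cA(L_4)$. Here $L_1=I^{++}$ and
$L_4={}^{++}I$, while $L_2$ and $L_3$ are the doubles at $0$ of $[-\frac32,0]$
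and $[0,\frac32]$. The fusion is along three copies of the interval $J$ of (B6),
which join $L_k$ to $L_{k+1}$ for $k=1,2,3$.

As a faithful $\cA(L_k)$-module, take the vacuum sector of a circle containing
$L_k$. By (A2) and (B4), the fusion of these four modules is again a vacuum
sector of $\cA$. The parts of $L_1,\dots,L_4$ that are not glued form four
consecutive intervals on its circle. By strong additivity, and naturally in $I$,
\[
G(I)\cong\cA\big(I_\circ\cup[0,3]\cup I_\bullet\big).
\]
In particular $G$ is a defect. Insert a segment of length three at the upper
defect point of $S^1$. The vacuum sector of $\cA$ on the resulting circle is a
$G$-$1_\cA$-sector, and it is invertible by Haag duality and
Lemma~\ref{lem:forget}. So $G$ is equivalent to $1_\cA$. The other duality
equation is the same with orientations reversed.

The inclusion \eqref{eq:mu} for $\cA^\op$ is the opposite of the one for $\cA$.
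Finally, if a genuinely bicolored interval $I$ lies in the interior of $K$, then
the double of $I_\circ$ lies in the interior of the double of $K_\circ$. So
$\ev(I)\subset\ev(K)$ is split, and likewise for $\coev$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Sectors with adjoints include the invertible ones, and are closed under both
compositions and under tensor product. By Proposition~\ref{prop:sectors}, the
same is true of finite sectors. Identity defects, and their twists by
isomorphisms of nets, are finite by the split property. A composite or tensor
product of finite defects is semisimple (Corollary~\ref{cor:semisimple}) and has
an adjoint, so it is finite by Proposition~\ref{prop:defects-converse} below. We
therefore have a symmetric monoidal sub-$3$-category of $\CN$.
Propositions~\ref{prop:sectors}, \ref{prop:defects}, and~\ref{prop:nets} provide
all duals and adjoints, with their units and counits, inside it.
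\end{proof}

\subsection{Dualizable implies finite}
Sectors were treated in Proposition~\ref{prop:sectors}. The next two propositions
complete the proof of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:defects-converse}
A defect between finite nets that has an adjoint is finite.
\end{proposition}

\begin{proof}
After conjugating if necessary, we are in the setting of
Section~\ref{sec:zigzag} with $Z$ invertible. We keep track of the actions of
$D(\Inw)$ and $F(\Ise)$. Since $s'\prec L^2M_+$ by (A1), the proof of
Lemma~\ref{lem:zigzag} gives
\[
Z\cong s'\boxtimes_{M_+}Z_\bot\;\prec\;Z_\bot=r\boxtimes_{\cA(I_4)}H_0(F).
\]
Let $I\subset S^1$ be obtained from $\Inw$ by shortening its black end. Then
$I^+=\Inw$, so $D(\Inw)\subset(D\circledast E)(I)$, and $I$ is disjoint from
$I_4$. By (B2) for the defect $D\circledast E$, the algebra
$D(\Inw)\bo\cA(I_4)$ acts on $r$. Thus $r\prec H_0(D)\otimes L^2\cA(I_4)$ by
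(A1), and so
\[
Z\;\prec\;H_0(D)\otimes H_0(F).
\]
It follows that $D(\Inw)\bo F(\Ise)$ acts normally on $Z$.

Now regard $\Inw$ and $\Ise$ as disjoint intervals of $R$, and let
$K=R\setminus\Ise$. By \eqref{eq:test}, $Z$ is a faithful $D(K)$-module on which
the commutant of $D(K)$ is $F(\Ise)$. So the inclusion $D(\Inw)\subset D(K)$ is
split, and $D$ is finite.
\end{proof}

\begin{proposition}\label{prop:nets-converse}
Let $\cA$ be a net, not assumed to be finite. Suppose that $\ev$ has an adjoint
$E$ whose counit, an $(\ev\circledast E)$-$1_{\cA\otimes\cA^\op}$-sector $r$, is
dualizable. Then $\cA$ is finite.
\end{proposition}

\begin{proof}
The composite $\ev\circledast E$ is taken over the trivial net, so its value on a
genuinely bicolored interval $I$ is $\ev(I)\bo E(I)$.

We first check that $\ev(I)$ acts faithfully on $r$. The kernel is given by a
central projection $p$ of $\ev$. As $p$ acts in the same way on the left and on
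the right of $H_0(\ev)$, its action on the zigzag
\[
\big(H_0(\ev)\otimes s\big)\boxtimes
\big(r\boxtimes_{\cA\otimes\cA^\op}H_0(\ev)\big),
\]
where $s$ is the unit, is induced by its action on $r$. That action is zero,
whereas the zigzag is invertible. Hence $p=0$.

We now work on $r$. Its underlying bimodule is dualizable, so
$\cO(S^1_\bot)\subset\cO(S^1_\top)'$ has finite index by (A4). The lower defect
of $r$ is an identity, so by (B3) we may slide $S^1_\bot$ onto the left edge
$I_2$. Thus $\cO(I_2)\subset\cO(I_2')'$ has finite index. The algebra $\cO(I_2')$
is generated by $\ev(I_1)$, $E(I_1)$, and $\cO(I_3\cup I_4)$, and the last two
commute with $\ev(I_1\cup I_2)$. Therefore
\[
\cO(I_2)\;\subset\;\ev(I_1\cup I_2)\cap\ev(I_1)'\;\subset\;\cO(I_2')' .
\]
By Lemma~\ref{lem:index}(b), the first of these inclusions has finite index.
Since $\ev(I_1\cup I_2)$ acts faithfully, that inclusion is exactly
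\eqref{eq:mu}, with $K_1=I_2$, with $K_2$ the double of $(I_1)_\circ$, and with
$K_3=\bar I_2$.
\end{proof}

\appendix

\section{Modules and conditional expectations}

Von Neumann algebras have separable preduals, and homomorphisms and actions are
normal. We omit `$\op$' from the subscript of $\boxtimes$. An inclusion
$N\subset M$ has \emph{finite index} if there are a normal conditional
expectation $\varepsilon\colon M\to N$ and a constant $\lambda>0$ with
$\varepsilon(x)\ge\lambda x$ for all $x\ge0$. Such an expectation is faithful. We
use the following known facts.

\begin{itemize}
\item[(A1)] If $K$ is a faithful $M$-module, then $H\prec K$ for every $M$-module
$H$ \cite[\S2]{BDH14}.

\item[(A2)] Connes fusion is functorial and additive, has unit $L^2M$, and is
compatible with tensor products. Fusions along two commuting actions of algebras
$A$ and $B$ may be performed in either order, or at once along $A\bo B$ if that
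algebra acts. All these isomorphisms are natural \cite[App.~A]{BDH17}. If $H$ is
a right $A$-module and $Q$ is the commutant of $A$ on $H$, then
$H\boxtimes_A\bar H\cong L^2Q$ as $Q$-bimodules \cite{Sau83}. A bimodule is
invertible if and only if the two algebras act faithfully and are each other's
commutants, and then its inverse is its conjugate.

\item[(A3)] A faithful normal conditional expectation $M\to N$ induces an
isometric embedding of $N$-bimodules $L^2N\to L^2M$ \cite{Tak72}.

\item[(A4)] Let $A$ and $B$ be semisimple. A bimodule ${}_AH_B$ is dualizable if
and only if the image of $A$ has finite index in the commutant of $B$, and also
if and only if the image of $B^\op$ has finite index in the commutant of $A$. Its
adjoint on either side is then $\bar H$
\cite[Props.~7.3 and~7.5, Cor.~6.12]{BDH14}. (Cutting by minimal central
projections reduces this to the case of factors.)

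\item[(A5)] If $C\subset A$, then the commutant of $C\otimes1$ in $A\bo B$ is
$(C'\cap A)\bo B$ \cite[\S IV.5]{Tak79}. A quotient of a von Neumann algebra is a
direct summand, so quotient maps carry relative commutants onto relative
commutants.
\end{itemize}

An inclusion $N\subset M$ is \emph{split} if, on some faithful $M$-module, the
action of $N\otimes_\alg M'$ extends to $N\bo M'$. This property passes to
multiples and to submodules, so by (A1) it then holds on every $M$-module. For a
net, the split axiom and Haag duality show that $\cA(J)\subset\cA(K)$ is split
whenever $J$ lies in the interior of $K$.

\begin{lemma}\label{lem:index}
Let $N\subset M$ have finite index.
\begin{itemize}
\item[(a)] If $M\subset P$ has finite index, then so does $N\subset P$.
\item[(b)] If $N\subset P\subset M$, then $N\subset P$ has finite index.
\item[(c)] If $C\subset N$, then $C'\cap N\subset C'\cap M$ has finite index.
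\item[(d)] If $N$ is semisimple, then $N'\cap M$ is finite-dimensional, and so
$M$ is semisimple.
\item[(e)] If $N$ is semisimple and $M\subset\bB(H)$, then $M'\subset N'$ is a
finite index inclusion of semisimple algebras.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compose the expectations. For (b) and (c), restrict $\varepsilon$; in
(c) use that it is $C$-bilinear. For (d), let $p_1,\dots,p_n\in N'\cap M$ be
nonzero orthogonal projections. The $\varepsilon(p_i)$ are positive elements of
the center $Z(N)$, with norm at least $\lambda$ and sum at most $1$. So
$n\le\dim Z(N)/\lambda$. For (e), use (d) and apply (A4) to $H$ as an
$N$-$(M')^\op$-bimodule.
\end{proof}

\section{Nets, defects, and their composition}

Intervals are compact, smooth, and oriented, and $\bar I$ is $I$ with the
opposite orientation. Smooth structures on polygons and on glued intervals are
given by arc length, or by the local coordinate at a defect point.

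A \emph{conformal net} \cite[Def.~1.1]{BDH15} is a continuous functor $\cA$ from
intervals to von Neumann algebras. It sends embeddings to injective homomorphisms
or antihomomorphisms, according to their effect on orientations. For
$I,J\subset K$, the algebras $\cA(I)$ and $\cA(J)$ commute if the interiors are
disjoint (\emph{locality}), and generate $\cA(K)$ if $I\cup J=K$ (\emph{strong
additivity}). If $I\cap J=\emptyset$, multiplication extends to
$\cA(I)\bo\cA(J)\to\cA(K)$ (the \emph{split property}). Diffeomorphisms supported
in the interior of $K$ act on $\cA(K)$ by inner automorphisms. Finally, the
vacuum axiom below holds, with colors ignored.

A \emph{bicolored interval} is white, black, or \emph{genuinely bicolored}. In
the last case it is divided at an interior \emph{defect point} into a white part
$I_\circ$ and a black part $I_\bullet$, and it carries the germ of a coordinate
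there, negative on the white side. A \emph{defect} ${}_\cA D_\cB$
\cite[Def.~1.7]{BDH19} is a functor on bicolored intervals that agrees with $\cA$
on white intervals and with $\cB$ on black ones. It is injective on embeddings
between genuinely bicolored intervals (\emph{isotony}), and it satisfies
locality, strong additivity, and the vacuum axiom. The identity defect $1_\cA$
forgets the colors.

A \emph{bicolored circle} $S$ has one white arc and one black arc. Its
subintervals are understood to contain at most one defect point, and not as an
endpoint. A \emph{$D$-$E$-sector} on $S$ is a Hilbert space with compatible
actions of the algebras of all subintervals, using $D$ at the upper defect point
and $E$ at the lower one, such that intervals with disjoint interiors act by
commuting operators. If no circle is named, $S^1$ is meant.

Let $j$ be an orientation-reversing involution of $S$ that respects colors and
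coordinates and exchanges a genuinely bicolored interval $I$ with $I'$. The
\emph{vacuum axiom} says that the actions of $D(I)$ and of
$D(I')\cong D(I)^\op$ on $L^2D(I)$ extend to a $D$-$D$-sector $H_0(S,D)$. Up to
isomorphism, this sector does not depend on $I$ or $j$ \cite[Lem.~1.13]{BDH19}.
We put $H_0(D)=L^2D(S^1_\top)$.

\begin{itemize}
\item[(B1)] \emph{Haag duality} \cite[Prop.~1.16]{BDH19}. For every genuinely
bicolored $I\subset S$, the algebras $D(I)$ and $D(I')$ act faithfully on
$H_0(S,D)$ and are each other's commutants. The same holds for nets. In
particular the center of $D(I)$ equals $\cO(S)'$ and is independent of $I$; we
call it the center of $D$.

\item[(B2)] \emph{Split property} \cite[Prop.~1.11]{BDH19}. If $I$ and $J$ are
disjoint subintervals of a bicolored interval $K$, then multiplication extends to
$D(I)\bo D(J)\to D(K)$.

\item[(B3)] \emph{Sliding.} Let $\varphi$ be a diffeomorphism of $S$ supported in
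the interior of a white or black interval $K$. A unitary in the algebra of $K$
that implements $\varphi$ there implements it on any sector, by locality and
strong additivity. In particular it conjugates $\cO(X)$ to $\cO(\varphi X)$. The
interval $K$ may also contain a defect point that is labeled by an identity
defect.

\item[(B4)] \emph{Gluing vacua} \cite[Lem.~1.15]{BDH19}. Let a bicolored circle
$S_1$ and a black circle $S_2$ share a black interval $J$, with opposite
orientations. Let $S_3$ be the union of the two complements of $J$. Then
$H_0(S_1,D)\boxtimes_{\cB(J)}H_0(S_2,\cB)\cong H_0(S_3,D)$. The same holds for
white, and for two vacuum sectors of a net.

\item[(B5)] \emph{Sectors are local} \cite[Lem.~2.5]{BDH19}. Suppose given
actions of the algebras of a family of intervals whose interiors cover $S$. If
they agree on overlaps and commute on subintervals with disjoint interiors, then
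they extend uniquely to a sector.

\item[(B6)] \emph{Composition} \cite{BDH19,BDH18}. For $I$ genuinely bicolored,
use the local coordinate to form the bicolored intervals
\begin{align*}
I^+&=I_\circ\cup[0,\tfrac12], & I^{++}&=I_\circ\cup[0,\tfrac32],\\
{}^+I&=[-\tfrac12,0]\cup I_\bullet, & {}^{++}I&=[-\tfrac32,0]\cup I_\bullet .
\end{align*}
Identify $J=[\frac12,\frac32]$ with $[-\frac32,-\frac12]$ by $t\mapsto-t$. For
defects ${}_\cA D_\cB$ and ${}_\cB E_\cC$, choose a faithful $D(I^{++})$-module
$H$ and a faithful $E({}^{++}I)$-module $K$. Then
\[
(D\circledast_\cB E)(I):=D(I^+)\vee E({}^+I)\;\subset\;
\bB\big(H\boxtimes_{\cB(J)}K\big),
\]
independently of $H$ and $K$. The associator for three defects is the identity on
the subalgebra contributed by each of them.

The vertical composite of two sectors is the Connes fusion of their underlying
bimodules. The horizontal fusion $H\boxtimes_\cB K$ is the Connes fusion along
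the right edge of the square of $H$ and the left edge of the square of
$K$.\footnote{In \cite{BDH18} the square is replaced by a hexagon. This amounts to
lengthening the vertical edges, and affects none of our arguments.} The composite
defects act on it through $I^+$ in the first square and ${}^+I$ in the second.

If $\cB$ is finite, then $D\circledast_\cB E$ is a defect
\cite[Thm.~1.44]{BDH19}, and there is a unitary isomorphism of sectors
$H_0(D\circledast_\cB E)\cong H_0(D)\boxtimes_\cB H_0(E)$
\cite[Thm.~6.2]{BDH19}. With these operations, finite nets, defects, sectors, and
intertwiners form the symmetric monoidal $3$-category $\CN$ \cite{BDH18}.
\end{itemize}

\end{document}
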